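\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Cooling of inhomogeneous granular gases]{Pointwise estimates and Haff's law for the inhomogeneous inelastic Boltzmann equation in a small box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study freely cooling inelastic hard spheres on the three-dimensional torus, for every coefficient of normal restitution $\alpha\in[0,1)$. The initial datum is any bounded measurable function with an exponential velocity tail. It may have large amplitude and may contain vacuum. We prove that the Boltzmann equation has a unique global solution if the Knudsen number exceeds a threshold that depends only on the pointwise bound of the normalized datum. For data close in $L^1$ to their spatial average, the threshold is an absolute constant. The solution satisfies $f(t,x,v)\le C\Lambda^3e^{-c\Lambda|v|}$ with $\Lambda=1+(1-\alpha^2)t$, its energy obeys Haff's law $\cE(t)\asymp\Lambda^{-2}$, and it becomes spatially homogeneous at an algebraic rate in self-similar variables. Consequently, in a box smaller than a fixed multiple of the mean free path, homogeneous cooling is nonlinearly stable against clustering, however inelastic the collisions are.
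\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation governs the density $f(t,x,v)\ge0$ of particles with position $x$ and velocity $v$ in a dilute gas. In a periodic box, and in suitable units, it reads
\begin{equation}\label{BE}
\partial_tf+Kv\cdot\nabla_xf=Q(f,f),\qquad f(0,x,v)=f_0(x,v),
\end{equation}
for $x\in\T^3=\R^3/\mathbb Z^3$, $v\in\R^3$ and $t\ge0$. The left-hand side moves particles along straight lines, and $Q$ accounts for binary collisions. For hard spheres of diameter $d$ and mean number density $n$ in a box of side $\ell$, the Knudsen number is $K=(\pi d^2n\ell)^{-1}$. It compares the mean free path with the size of the box, and it does not depend on the temperature.

When collisions are elastic, energy is conserved and the $H$-theorem drives the gas towards a Maxwellian. In a granular gas, each collision multiplies the normal relative velocity by $-\alpha$, where $\alpha<1$ is the coefficient of normal restitution. There is then no $H$-theorem and no equilibrium density. A spatially homogeneous gas cools according to Haff's law $\cE(t)\asymp t^{-2}$ \cite{Haff}, and its distribution concentrates at one velocity. An, Jang and Lee \cite{AJL} quantified this concentration by the pointwise bound $f(t,v)\le C(1+t)^3$.

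A real gas is never exactly homogeneous, so one has to ask whether this picture survives when $f$ depends on $x$. In a large box it is not expected to, because the gas forms dense clusters \cite{GZ}. Linearized hydrodynamics predicts that homogeneous cooling is stable when the box is smaller than a critical multiple of the mean free path \cite{BDKS}. To our knowledge, for free cooling on $\T^3$ away from the nearly elastic regime, not even global existence has been established for small general perturbations of a homogeneous state.

We prove the stable side of this prediction for the nonlinear equation \eqref{BE}, for every $\alpha\in[0,1)$ and for large rough data. The argument uses no entropy and no spectral information. In particular, it does not require the self-similar profile to be unique or stable.

\subsection{Notations}
For $b\in\R$ let $w_b(v)=e^{b|v|}$. For $g=g(x,v)$ we write $\bar g(v)=\int_{\T^3}g\,dx$ and
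\begin{align*}
\|g\|_{\infty,b}&=\esssup_{x,v}|g|w_b,&
\|g\|_{1,b}&=\int_{\R^3}\esssup_x|g|\,w_b\,dv,\\
[g]_b&=\esssup_x\int_{\R^3}|g|w_b\,dv,&
\|g\|_b&=\|g\|_{1,b}+\|g\|_{\infty,b}.
\end{align*}
Then $[g]_b\le\|g\|_{1,b}$, and $\|g\|_b\le C(b_1-b)\|g\|_{\infty,b_1}$ for $b<b_1$, where $C(\cdot)$ denotes a constant depending on its arguments. By the Cauchy--Schwarz inequality,
\begin{equation}\label{interp}
[g]_b\le[g]_0^{1/2}[g]_{2b}^{1/2}.
\end{equation}
For $a,M>0$, the class $\cC(a,M)$ consists of the measurable $g$ such that
\[
0\le g\le Me^{-a|v|},\qquad \iint g\,(1,v,|v|^2)\,dx\,dv=(1,0,1).
\]
Any nonzero $g\ge0$ with an exponential upper bound is brought into such a class by a Galilean transformation and a choice of units. Constants never depend on $\alpha$ or $K$ unless this is stated. A constant is \emph{absolute} if it depends on nothing.

\subsection{Known results for the elastic collisions}
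Pointwise bounds for the homogeneous equation go back to Carleman \cite{Carleman} and Arkeryd \cite{Arkeryd}. Gamba, Panferov and Villani \cite{GPV} propagated Maxwellian upper bounds. For the inhomogeneous equation, DiPerna and Lions \cite{DL} constructed renormalized solutions for large data. Strong global solutions exist near a Maxwellian \cite{Ukai}, near vacuum in the whole space \cite{IS}, and for weakly inhomogeneous data \cite{AEP}. Duan, Huang, Wang and Yang \cite{DHWY} allowed large amplitudes under smallness conditions on integral quantities. He, Jiang, Kim, Lee and Park \cite{HJKLP} recently derived pointwise bounds and relaxation from an a priori weighted $L^1_vL^\infty_x$ bound. On the torus these results rely on entropy or on the Maxwellian equilibrium, and a granular gas has neither.

\subsection{Known results for the inelastic collisions}
Surveys are given in \cite{Villani,CHMR}. For homogeneous hard spheres, Mischler, Mouhot and Rodriguez Ricard \cite{MMR} developed the Cauchy theory. Mischler and Mouhot \cite{MM2} proved Haff's law and constructed self-similar solutions, called homogeneous cooling states, with pointwise exponential tails. In \cite{MM3} they showed that this state is unique and attracting when $\alpha$ is close to $1$. Other proofs of Haff's law are due to Alonso and Lods \cite{AL}. The bounds of \cite{AJL} include a Maxwellian majorant of height $(1+t)^3$ and fixed width.

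Much less is known when $f$ depends on $x$. Benedetto and Pulvirenti \cite{BP} treated a one-dimensional model. Alonso \cite{Alonso} obtained global solutions near vacuum in $\R^3$, where the gas disperses. Tristani \cite{Tristani} treated nearly elastic, weakly inhomogeneous gases with a heat bath. The closest earlier work is that of Alonso, Lods and Tristani \cite{ALT}. They proved global existence and Haff's law on the torus for Sobolev perturbations of the homogeneous cooling state, when the Knudsen number is small and $1-\alpha$ is at most a small multiple of its square.

\subsection{Preliminaries}

\subsubsection{Inelastic collisions and the collision operator}
Let $\beta=(1+\alpha)/2\in[\frac12,1)$ and $u=v-v_*$. The velocities after a collision are
\begin{equation}\label{vprime}
v'=z_0+r\sigma,\qquad v_*'=v+v_*-v',\qquad z_0=v-\tfrac\beta2u,\qquad r=\tfrac\beta2|u|,
\end{equation}
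where $\sigma\in\mathbb S^2$. Let $\langle\cdot\rangle$ denote the average over $\sigma$. Then
\begin{equation}\label{loss}
|v'|^2+|v_*'|^2\le|v|^2+|v_*|^2,\qquad
\langle|v'|^2+|v_*'|^2\rangle=|v|^2+|v_*|^2-\tfrac{1-\alpha^2}4|u|^2.
\end{equation}
The collision operator is $Q(F,G)=Q^+(F,G)-G\,LF$, where
\[
\int Q^+(F,G)\varphi\,dv=\iint|u|F(v_*)G(v)\langle\varphi(v')\rangle\,dv\,dv_*,\qquad
LF(v)=\int|u|F(v_*)\,dv_*.
\]

\subsubsection{Solutions and scaling}
A \emph{solution} on $[0,T]$ is a measurable $f\ge0$ such that $\sup_t\|f(t)\|_{\infty,b}<\infty$ for some $b>0$ and, for every $t$ and almost every $(x,v)$,
\[
f(t,x,v)=f_0(x-Ktv,v)+\int_0^tQ(f,f)(s,x-K(t-s)v,v)\,ds.
\]
It is global if it is a solution on every $[0,T]$, and homogeneous if it does not depend on $x$. Solutions conserve mass and momentum. By \eqref{loss}, the energy $\cE(t)=\iint f|v|^2\,dx\,dv$ satisfies
\begin{equation}\label{energy}
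\cE'(t)=-\frac{1-\alpha^2}8\iiint f(t,x,v)f(t,x,v_*)|u|^3\,dv\,dv_*\,dx.
\end{equation}
For $g\ge0$ of unit mass we define the inverse thermal speed and the normalization of $g$ by
\[
\lambda_g=\Big(\iint g|v|^2\,dx\,dv\Big)^{-1/2},\qquad
\cN g(x,v)=\lambda_g^{-3}g(x,v/\lambda_g).
\]
If $f$ is a solution and $\mu=\lambda_{f(t_0)}$, then
\begin{equation}\label{scaling}
(t,x,v)\mapsto\mu^{-3}f(t_0+\mu t,x,v/\mu)
\end{equation}
solves \eqref{BE} with datum $\cN f(t_0)$ and with \emph{the same} $K$ and $\alpha$. We call it the solution rescaled at time $t_0$.

\subsubsection{Fourier type representation of the gain term}
Put
\[
\Psi=|z-z_0|^2-r^2=|z-v|^2+\beta(z-v)\cdot(v-v_*).
\]
Polar coordinates about $z_0$ give $|u|\langle\varphi(v')\rangle=(\pi\beta)^{-1}\int\varphi(z)\delta(\Psi)\,dz$. For bounded $F,G$ with exponential decay, let
\[
I_\xi(z)=\iint F(v_*)G(v)e^{i\xi\Psi}\,dv\,dv_*,\qquad\xi\in\R.
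\]
The integral in $v_*$ has modulus $|\hat F(\beta\xi(z-v))|$. The Cauchy--Schwarz inequality and Plancherel's theorem therefore give
\begin{equation}\label{Ixi}
|I_\xi(z)|\le\min\big\{\|F\|_{L^1}\|G\|_{L^1},\ C|\xi|^{-3/2}\|F\|_{L^2}\|G\|_{L^2}\big\}.
\end{equation}
Replace $\delta$ by a Gaussian approximate identity, write the Gaussian as a Fourier integral, and pass to the limit by dominated convergence. This yields
\begin{equation}\label{Fourier}
Q^+(F,G)(z)=\frac1{2\pi^2\beta}\int_\R I_\xi(z)\,d\xi\qquad\text{for almost every }z.
\end{equation}
This formula takes the place of the Carleman representation used in \cite{AJL}.

\subsection{Main results}
We write
\[
\Lambda=\Lambda(t)=1+(1-\alpha^2)t.
\]
The first theorem gives global existence and a pointwise bound on the scale of the thermal speed.

\begin{theorem}\label{thm1}
There is an absolute constant $K_*$ with the following property. For all $a,M>0$ there are positive constants $K_0,\delta,c,C$, depending only on $a$ and $M$, such that the following holds. Let $0\le\alpha<1$ and $f_0\in\cC(a,M)$, and assume one of the conditions
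\begin{enumerate}
\item[(A)] $K\ge K_0$;
\item[(B)] $K\ge K_*$ and $\|f_0-\bar f_0\|_{L^1(\T^3\times\R^3)}\le\delta$.
\end{enumerate}
Then \eqref{BE} has a unique global solution, and
\begin{equation}\label{main}
0\le f(t,x,v)\le C\Lambda^3e^{-c\Lambda|v|}
\end{equation}
for every $t\ge0$ and almost every $(x,v)$.
\end{theorem}

\begin{corollary}[Haff's law]\label{cor1}
Under the assumptions of Theorem \ref{thm1},
\[
c\Lambda^{-2}\le\cE(t)\le C\Lambda^{-2},\qquad\|f(t)\|_{L^\infty}\ge c\Lambda^3\qquad(t\ge0).
\]
In particular, the cooling time is infinite and the power $3$ in \eqref{main} is optimal.
\end{corollary}

\begin{remark}
Condition (A) asks for no regularity, no lower bound and no closeness to any special state. By a change of scale in $x$, it also shows that for every $K>0$ the datum $f_0(nx,v)$ has a global solution when $n\ge K_0/K$ is an integer. Condition (B) applies near every homogeneous datum with an exponential upper bound, including the cooling states of \cite{MM2}, with one threshold $K_*$. The perturbation may be large in $L^\infty$. A cube with specularly reflecting walls is covered by reflection and uniqueness.
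\end{remark}

\begin{remark}
Some lower bound on $K$ is necessary. For a smooth vector field $\psi(x)$ we have $\frac d{dt}\iint f\,v\cdot\psi=K\iint f\,v\cdot(v\cdot\nabla)\psi$. Hence the bound $\cE\le C\Lambda^{-2}$ implies
\[
\Big|\iint f_0\,v\cdot\psi\,dx\,dv\Big|\le\frac{CK\|\nabla\psi\|_{L^\infty}}{1-\alpha^2}.
\]
If $\int f_0v\,dv$ is not identically zero, this fails for small $K$. So Corollary \ref{cor1} cannot hold for all $K>0$ with constants independent of $K$.
\end{remark}

The second theorem excludes clustering. It compares $f$ with its spatial average, whose height is of order $\Lambda^3$.

\begin{theorem}\label{thm2}
The constants in Theorem \ref{thm1} can be chosen so that, in addition,
\[
|f(t,x,v)-\bar f(t,v)|\le C\Lambda^{-\frac c{1-\alpha^2}}\,\Lambda^3e^{-c\Lambda|v|}
\]
for every $t\ge0$ and almost every $(x,v)$.
\end{theorem}

In particular, the local density tends to $1$ and the local energy divided by $\cE(t)$ tends to $1$, uniformly in $x$. The long-time behavior is then decided by the homogeneous equation.

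\begin{corollary}\label{cor2}
There are absolute constants $a_\sharp,M_\sharp>0$ and $\alpha_0<1$ with the following properties. Let $f$ be as in Theorem \ref{thm1}. Suppose that $\cN\phi(t)\to G$ in $L^1(\R^3)$, uniformly over the homogeneous solutions $\phi$ with data in $\cC(a_\sharp,M_\sharp)$. Then
\[
\lim_{t\to\infty}\int_{\R^3}\esssup_x|\cN f(t)(x,v)-G(v)|\,dv=0.
\]
The hypothesis holds if $\alpha_0<\alpha<1$, with $G$ the normalized profile of the homogeneous cooling state.
\end{corollary}

\begin{remark}
We do not compute $K_*$, and we prove nothing about the evolution in large boxes. We also do not decide whether the hypothesis of Corollary \ref{cor2} holds for $\alpha\le\alpha_0$. Theorems \ref{thm1} and \ref{thm2} do not depend on that question.
\end{remark}

\subsection{Outline of the rest of the article}
Section \ref{sec2} derives pointwise bounds from local exponential moments, and proves bounds for homogeneous solutions that become absolute after a finite time. Section \ref{sec3} shows that, over a bounded time, $f$ is close in $L^\infty_xL^1_v$ to a homogeneous solution plus the fluctuation of the particles that have not yet collided. It follows that $\cN f(T)$ lies in an absolute class $\cC(a_*,M_*)$ at a suitable time $T$. Since \eqref{scaling} preserves $K$, this step can be repeated forever, which proves Theorem \ref{thm1}. Section \ref{sec4} proves Theorem \ref{thm2} and Corollary \ref{cor2}.

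Several tools are adapted from earlier work. Lemma \ref{lem:avg} is a velocity averaging lemma as in \cite{GLPS}. Lemma \ref{lem:compact} is a form of the smoothing of the gain term found in \cite{Lions,BD}, and the dispersive bound \eqref{Ixi} is of a kind familiar in wave kinetic theory \cite{LS}. The exchange of a velocity integral for a space integral comes from \cite{Vidav,Guo}, and the joint use of $L^\infty_xL^1_v$ and $L^\infty$ from \cite{DHWY}. The moment estimates are of Povzner type \cite{BGP,ACGM}. A comparison of moments with powers of the energy was used for weak inelasticity in \cite{AL}. All of these tools are proved here in the form needed. The only outside theorem we use is the one from \cite{MM3}, in the last assertion of Corollary \ref{cor2}.

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates for the inhomogeneous inelastic Boltzmann equation}\label{sec2}

We begin with the form of Gr\"onwall's inequality used throughout.

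\begin{lemma}\label{lem:gronwall}
Let $\nu(t)\ge0$ be continuous.

\noindent(i) Let $\partial_tg+Kv\cdot\nabla_xg+\mu g=S$ along characteristics. Let $w(t,v)>0$ be locally Lipschitz in $t$, with $\partial_tw\le(\mu-\nu)w$. Then
\[
w|g|(t,x,v)\le e^{-\int_0^t\nu}\,w|g|(0,x-Ktv,v)+\int_0^te^{-\int_s^t\nu}\,w|S|(s,x-K(t-s)v,v)\,ds.
\]
(ii) If $U\ge0$ is bounded and $U(t)\le e^{-\int_0^t\nu}U(0)+\int_0^te^{-\int_s^t\nu}(\frac\nu2U+q)\,ds$, then
\[
U(t)\le e^{-\frac12\int_0^t\nu}U(0)+\int_0^te^{-\frac12\int_s^t\nu}q(s)\,ds.
\]
\end{lemma}

\begin{proof}
For (i), differentiate $w|g|$ along a characteristic. For (ii), the right-hand side $V$ of the hypothesis satisfies $V'\le-\frac\nu2V+q$.
\end{proof}

The gain term loses no velocity weight when the weight is exponential. This allows us to work with data that contain vacuum.

\begin{lemma}\label{lem:gain}
Let $V_+=\max\{|v|,|v_*|\}$ and $V_-=\min\{|v|,|v_*|\}$. There is an absolute constant $C_0$ such that, for $b>0$,
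\begin{gather}
|u|\langle w_b(v')\rangle\le\frac{C_0}be^{bV_++\frac b2V_-},\label{povzner}\\
\|Q^+(f,g)\|_{1,b}\le\frac{C_0}b\big(\|f\|_{1,b}\|g\|_{1,b/2}+\|f\|_{1,b/2}\|g\|_{1,b}\big).\label{gain1}
\end{gather}
With an absolute constant $C$, and for $b\ge0$,
\begin{equation}\label{gaininf}
\|Q^+(f,g)\|_{\infty,b}\le C\big([f]_b[g]_b\big)^{2/3}\big(\|f\|_{\infty,b}\|g\|_{\infty,b}\big)^{1/3}.
\end{equation}
Consequently, for $0<b<b_1$,
\begin{equation}\label{bilinear}
\|Q^+(f,g)\|_b\le C(b)\|f\|_b\|g\|_b,\qquad
\|gLf\|_b\le C(b,b_1)\|g\|_{\infty,b_1}\|f\|_{1,b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|z_0|+r=\max_\sigma|v'|$. By \eqref{loss},
\[
\rho\le(V_+^2+V_-^2)^{1/2}\le V_++(\sqrt2-1)V_-.
\]
If $V_-\ge V_+/6$, then $|u|\le7V_-$. Since $\sqrt2-1<\frac12$, the bound $|u|\langle w_b(v')\rangle\le7V_-e^{b\rho}$ gives \eqref{povzner}.

If $V_-<V_+/6$, note that $z_0$ is a convex combination of $v$ and $v_*$ with coefficients in $[\frac14,\frac34]$. Hence $|z_0|\ge V_+/8$, and
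\[
|u|\langle w_b(v')\rangle=\frac{|u|}{2|z_0|r}\int_{||z_0|-r|}^{\rho}se^{bs}\,ds\le\frac{\rho\,e^{b\rho}}{\beta|z_0|b}\le\frac{16\sqrt2}be^{b\rho}.
\]
This proves \eqref{povzner}. Applying it to $\esssup_x|f|$ and $\esssup_x|g|$ gives \eqref{gain1}.

Next, integrate \eqref{Ixi} in $\xi$ and use $\|F\|_{L^2}^2\le\|F\|_{L^1}\|F\|_{L^\infty}$. By \eqref{Fourier},
\begin{equation}\label{gainpt}
\|Q^+(F,G)\|_{L^\infty}\le C\big(\|F\|_{L^1}\|G\|_{L^1}\big)^{2/3}\big(\|F\|_{L^\infty}\|G\|_{L^\infty}\big)^{1/3}.
\end{equation}
This extends to all $F,G\in L^1\cap L^\infty$ by monotone convergence. Since $|v'|\le|v|+|v_*|$, we have $w_b|Q^+(F,G)|\le Q^+(w_b|F|,w_b|G|)$. Using \eqref{gainpt} at each $x$ gives \eqref{gaininf}. The bounds \eqref{bilinear} follow, because $|Lf|\le(|v|+b^{-1})[f]_b$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $b>0$, $f_0\ge0$ and $\|f_0\|_b\le M$. Then \eqref{BE} has a solution with $\|f(t)\|_b\le2M$ on an interval whose length depends only on $b$ and $M$. If $f$ and $g$ are solutions bounded by $M$ in $\|\cdot\|_{\infty,2b}$, then
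\begin{equation}\label{stability}
\|f(t)-g(t)\|_b\le e^{C(b,M)t}\|f(0)-g(0)\|_b.
\end{equation}
In particular, solutions are unique.
\end{lemma}

\begin{proof}
Let $f^0=0$, and define $f^{n+1}\ge0$ by
\[
(\partial_t+Kv\cdot\nabla_x+Lf^n)f^{n+1}=Q^+(f^n,f^n),\qquad f^{n+1}(0)=f_0.
\]
By Lemma \ref{lem:gronwall} and \eqref{bilinear}, $\|f^n(t)\|_b\le2M$ for $t\le(4C(b)M)^{-1}$. The difference $d^n=f^{n+1}-f^n$ satisfies
\[
(\partial_t+Kv\cdot\nabla_x+Lf^n)d^n=Q^+(d^{n-1},f^n)+Q^+(f^{n-1},d^{n-1})-f^nLd^{n-1}.
\]
Thus $\|d^n(t)\|_{b/2}\le C\int_0^t\|d^{n-1}(s)\|_{b/2}\,ds$, and $f^n$ converges to a solution. The same computation for $f-g$ gives \eqref{stability}.
\end{proof}

The right-hand side of \eqref{gaininf} is sublinear in the $L^\infty$ norm when $f=g$. This gives the following conditional bound. With $b=0$, part (i) is the $t^3$ estimate of \cite{AJL} for inhomogeneous solutions of bounded density.

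\begin{lemma}\label{lem:pointwise}
Let $f$ be a solution on $[0,T]$, and let $b(t)\ge0$ be nondecreasing and Lipschitz. Assume $[f(t)]_{b(t)}\le B$, and put $U(t)=\|f(t)\|_{\infty,b(t)}$. The following hold with an absolute constant $C$.

\noindent(i) If $Lf\ge b'(t)|v|$, then $U(t)\le\big(U(0)^{1/3}+CB^{4/3}t\big)^3$.

\noindent(ii) If $Lf\ge b'(t)|v|+\nu(t)$, where $\nu>0$ is continuous and nonincreasing, then
\[
U(t)\le e^{-\frac12\int_0^t\nu}U(0)+CB^4\nu(t)^{-3}.
\]
\end{lemma}

\begin{proof}
For $N\ge1$ let $w=\min\{w_{b(t)},N\}$. Then $w(v')\le w(v)w(v_*)$ and $\partial_tw\le b'|v|w$. The function $U_N(t)=\|wf(t)\|_{L^\infty}$ is bounded. Lemma \ref{lem:gronwall}(i) and \eqref{gainpt} give
\[
U_N(t)\le e^{-\int_0^t\nu}U_N(0)+CB^{4/3}\int_0^te^{-\int_s^t\nu}U_N(s)^{2/3}\,ds,
\]
with $\nu=0$ in case (i). In that case we compare with the corresponding ODE. In case (ii) we use
\[
CB^{4/3}U_N^{2/3}\le\tfrac\nu2U_N+C'B^4\nu^{-2}
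\]
and Lemma \ref{lem:gronwall}(ii). Finally let $N\to\infty$.
\end{proof}

One exponential moment controls all higher ones, and the loss term creates new ones.

\begin{lemma}\label{lem:tails}
Let $f$ be a solution on $[0,T]$, and let $b(t)\ge b_0>0$ be nondecreasing and Lipschitz. Assume that $Lf\ge b'(t)|v|$, that $\|f_0\|_{b(0)}\le M$, and that $\|f(t)\|_{1,b_0}\le M$ on $[0,T]$. Then $\|f(t)\|_{b(t)}$ is bounded on $[0,T]$ by a constant depending only on $b_0$, $M$, and upper bounds for $T$ and $b(T)$.
\end{lemma}

\begin{proof}
For $n\ge0$ let $b_n(t)=\min\{2^nb_0,b(t)\}$, so that $b_n\le b_{n+1}\le2b_n$. Suppose that $\|f(t)\|_{1,b_n(t)}\le M_n$, which is true for $n=0$. Put $w=\min\{w_{b_{n+1}},Nw_{b_n}\}$. Then $\partial_tw\le b'|v|w$. Applying \eqref{povzner} to both entries of the minimum gives
\[
|u|\langle w(v')\rangle\le\frac{C_0}{b_0}\big(w(v)w_{b_n}(v_*)+w_{b_n}(v)w(v_*)\big).
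\]
The bounded function $Y(t)=\int w\,\esssup_xf(t)\,dv$ therefore satisfies
\[
Y(t)\le M+\frac{2C_0M_n}{b_0}\int_0^tY(s)\,ds.
\]
Letting $N\to\infty$, we may take $M_{n+1}=M\exp(2C_0M_nT/b_0)$. After finitely many steps $b_n=b$. Lemma \ref{lem:pointwise}(i) then bounds $\|f(t)\|_{\infty,b(t)}$.
\end{proof}

We now estimate the collision frequency from below. For $\phi(v)\ge0$ let $m_k=\int\phi|v|^k\,dv$ and $\kappa=m_4/m_2^2$.

\begin{lemma}\label{lem:L}
If $\phi\ge0$ has unit mass and zero momentum, then
\[
L\phi(v)\ge\max\big\{|v|,\,(2\sqrt\kappa\,\lambda_\phi)^{-1}\big\}.
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $L\phi\ge|v|$, and the triangle inequality gives $L\phi\ge m_1-|v|$. Hence $L\phi\ge m_1/2$. By H\"older's inequality, $m_1\ge m_2^{3/2}m_4^{-1/2}=(\sqrt\kappa\,\lambda_\phi)^{-1}$.
\end{proof}

The next two lemmas concern homogeneous solutions. The first rests on a numerical fact: for every $\alpha$, a fast particle loses its fourth moment at more than twice the rate at which it loses energy.

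\begin{lemma}\label{lem:kurtosis}
There is an absolute constant $\Gamma_*\ge1$, and for all $a,M$ there are $\Gamma_1\ge1$ and $T_0>0$, with the following property. Let $\phi$ be a homogeneous solution with $\phi(0)\in\cC(a,M)$, and let $\lambda(t)=\lambda_{\phi(t)}$. On the interval of existence,
\begin{equation}\label{Gamma}
0\le\lambda'\le\Gamma,\qquad L\phi\ge\max\{|v|,(\Gamma\lambda)^{-1}\}
\end{equation}
holds with $\Gamma=\Gamma_1$. For $t\ge T_0$ it holds with $\Gamma=\Gamma_*$.
\end{lemma}

\begin{proof}
The function
\[
P(v,v_*)=\langle|v'|^4+|v_*'|^4\rangle-|v|^4-|v_*|^4
\]
is a symmetric homogeneous polynomial of degree four, with coefficients bounded uniformly in $\beta$. If $v_*=0$, then
\[
|v_*'|^2=\beta^2s|v|^2,\qquad|v'|^2=\big(1-\beta(2-\beta)s\big)|v|^2,
\]
where $s=\frac12(1-\sigma\cdot v/|v|)$ is uniformly distributed in $[0,1]$. Thus $P(v,0)=-\gamma_4|v|^4$ with
\[
\gamma_4=\beta(2-\beta)-\tfrac13\beta^2(2-\beta)^2-\tfrac13\beta^4.
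\]
With $\gamma_2=\beta(1-\beta)=(1-\alpha^2)/4$, we find
\begin{equation}\label{gap}
\gamma_4-2\gamma_2=\tfrac13\beta^2\big(1-2(1-\beta)^2\big)\ge\tfrac1{24}.
\end{equation}
Since $|u|=V_++O(V_-)$ and $P=-\gamma_4V_+^4+O(V_+^3V_-)$,
\[
|u|P\le-\gamma_4(|v|^5+|v_*|^5)+C(|v|^4|v_*|+|v||v_*|^4).
\]
Now $m_4'=\frac12\iint|u|P\,\phi(v)\phi(v_*)\,dv\,dv_*$. Together with \eqref{energy}, this gives
\begin{equation}\label{moments}
m_4'\le-\gamma_4m_5+Cm_4m_1,\qquad0\le-m_2'\le\gamma_2(m_3+3m_2m_1).
\end{equation}
By the Cauchy--Schwarz inequality, $m_5/m_4\ge m_4/m_3\ge m_3/m_2$. Hence $m_5/m_4\ge\sqrt\kappa/\lambda$. Also $m_1\le1/\lambda$. So \eqref{gap} and \eqref{moments} imply
\[
(\log\kappa)'\le\frac1\lambda\Big(C-\frac{\sqrt\kappa}{24}\Big)
\]
with an absolute $C$. There is thus an absolute $\kappa_*\ge1$ such that $(\log\kappa)'\le-1/\lambda$ whenever $\kappa\ge\kappa_*$. In particular $\kappa\le\kappa_1$, where $\kappa_1\ge\kappa_*$ depends only on $a$ and $M$.

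From \eqref{moments} and $m_3\le(m_2m_4)^{1/2}$ we get $\lambda'\le\frac18(\sqrt\kappa+3)\le\sqrt\kappa$. By Lemma \ref{lem:L}, \eqref{Gamma} holds with any $\Gamma\ge2\sqrt\kappa$. Take $\Gamma_1=2\sqrt{\kappa_1}$ and $\Gamma_*=2\sqrt{\kappa_*}$. Finally, $\kappa\le\kappa_*$ for $t\ge T_0$ if $\int_0^{T_0}(1+\Gamma_1t)^{-1}dt>\log\kappa_1$.
\end{proof}

We fix the absolute constants
\[
B=e^{8C_0},\qquad\theta=\min\{B^{-1/2},(8\Gamma_*)^{-1}\}.
\]

\begin{lemma}\label{lem:expmom}
For all $a,M$ there is $b_0\in(0,\min\{\theta,a/4\}]$ with the following property. Every homogeneous datum in $\cC(a,M)$ has a global homogeneous solution $\phi$. It satisfies $[\phi(t)]_{b(t)}\le B$ for every Lipschitz function $b$ with
\[
b(0)=b_0,\qquad0\le b'\le\tfrac12,\qquad b(t)\le\theta\lambda_{\phi(t)}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $[\phi(0)]_{b_0}\le[\phi(0)]_{a/2}^{2b_0/a}\le B$ for $b_0$ small. Let $W(t)=[\phi(t)]_{b(t)}$ on the interval of existence. Since $L\phi\ge|v|$, Lemma \ref{lem:tails} applies with the weight $2b(t)$, so $W$ is locally Lipschitz. By \eqref{gain1},
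\[
bW'\le-\frac12\int b|v|\,\phi\,w_b\,dv+2C_0W[\phi]_{b/2}.
\]
Jensen's inequality gives $\int b|v|\phi w_b\,dv\ge W\log W$. Moreover,
\[
[\phi]_{b/2}\le1+\frac b2\int|v|\phi\,w_{b/2}\,dv\le1+\frac\theta2\sqrt W.
\]
Hence $bW'\le W(4C_0-\frac12\log W)\le0$ almost everywhere on the set $\{B\le W\le4B\}$. Therefore $W\le B$. Taking $b\equiv b_0$, Lemmas \ref{lem:pointwise}(i) and \ref{lem:local} show that the solution is global.
\end{proof}

\section{Exponential upper bound for the inhomogeneous inelastic Boltzmann equation}\label{sec3}

For a solution $f$ we put
\[
h=f-\bar f,\qquad\Sigma=Q^+(h,f)+Q^+(\bar f,h)-fLh.
\]
Then
\begin{equation}\label{split}
\partial_t\bar f=Q(\bar f,\bar f)+\bar\Sigma,\qquad
\partial_th+Kv\cdot\nabla_xh+hL\bar f=\Sigma-\bar\Sigma.
\end{equation}
The damped free transport of the initial fluctuation is
\begin{equation}\label{p}
p(t,x,v)=h(0,x-Ktv,v)\exp\Big(-\int_0^tL\bar f(s,v)\,ds\Big).
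\end{equation}
We will show that $h-p$ is small. The first step is that, up to a small error, $\Sigma$ sees $h$ only through finitely many velocity averages.

\begin{lemma}\label{lem:compact}
For $b,\eps>0$ there are finitely many disjoint cubes $A_j\subset\R^3$ and a constant $C(b,\eps)$ with the following property. Put $\cA(G)=\sum_j|\int_{A_j}G\,dv|$. Then, for functions $F,G$ of $v$,
\begin{multline*}
\|Q^+(F,G)\|_{L^\infty}+\|Q^+(G,F)\|_{L^\infty}+\|F\,LG\|_{L^\infty}\\
\le\|F\|_{\infty,b}\big(\eps\|G\|_{\infty,b}+C(b,\eps)\cA(G)\big).
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $\|F\|_{\infty,b}=\|G\|_{\infty,b}=1$. Replace $F$ and $G$ by their restrictions to $[-R,R]^3$. By \eqref{gainpt} and the definition of $L$, this changes the left-hand side by at most $\eps/3$, for $R=R(b,\eps)$ large. The two gain terms now vanish for $|z|>4R$.

By \eqref{Ixi}, restricting the integral \eqref{Fourier} to $|\xi|\le\Xi$ causes an error at most $C(b)\Xi^{-1/2}$. We choose $\Xi$ so that the total error of this step is at most $\eps/3$.

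Each of the three remaining expressions has the form $\int_{[-R,R]^3}G(y)\chi(y)\,dy$. Here $\chi$ is bounded and Lipschitz, with constants depending only on $b,R,\Xi$, uniformly in $F$, $\beta$ and the point of evaluation. Divide $[-R,R]^3$ into small cubes $A_j$, and replace $\chi$ on each by its value at the center. The total error is at most $\eps/3$ if the cubes are small enough, and what is left is at most $C\cA(G)$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $\partial_tg+Kv\cdot\nabla_xg=S$ on $[0,T]$, with $\bar g(0)=0$ and $\bar S=0$. For every cube $A$,
\[
\Big\|\int_Ag\,dv\Big\|_{L^2([0,T]\times\T^3)}\le\frac{C(A)}{\sqrt K}\Big(\|g(0)\|_{L^2_{x,v}}+\int_0^T\|S(s)\|_{L^2_{x,v}}\,ds\Big).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat $S=0$. Let $g_k(v)$, $k\in\mathbb Z^3\setminus\{0\}$, be the Fourier coefficients of $g(0)$ in $x$. Plancherel's theorem in one variable and the Cauchy--Schwarz inequality on plane sections of $A$ give
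\[
\int_\R\Big|\int_Ag_ke^{-2\pi iKtk\cdot v}dv\Big|^2dt
=\frac1{K|k|}\int_\R\Big|\int_{A\cap\{v\cdot k=s|k|\}}g_k\Big|^2ds
\le\frac{C(A)}K\|g_k\|_{L^2}^2.
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mixing}
For $b,M,T,\eps>0$ there are $K_1\ge1$ and $\delta_1>0$ with the following property. Let $f$ be a solution on $[0,T']$, where $T'\le T$, with $\|f(t)\|_{\infty,2b}\le M$. Put $D=\sup_{t\le T'}\|h(t)\|_{\infty,2b}$, so that $D\le M$. Then, for $t\le T'$,
\[
[h(t)-p(t)]_b\le
\begin{cases}
\eps D&\text{if }K\ge K_1,\\
\eps&\text{if }K\ge1\text{ and }\|h(0)\|_{L^1_{x,v}}\le\delta_1.
\end{cases}
\]
If $\phi$ is a homogeneous solution with $\phi(0)=\bar f(0)$ and $\|\phi(t)\|_{\infty,2b}\le M$, the same bounds hold for $[\bar f(t)-\phi(t)]_b$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $b,M,T$, and $K\ge1$. By \eqref{bilinear},
\begin{equation}\label{rough}
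\|\Sigma\|_{\infty,3b/2}+\|hL\bar f\|_{\infty,3b/2}\le CD.
\end{equation}
Let $\Theta(t,x)=\|\Sigma(t,x,\cdot)\|_{L^\infty}\le CD$. By \eqref{split},
\[
|h-p|(t,x,v)\le\int_0^t\big(\Theta(s,x-K(t-s)v)+\|\Theta(s)\|_{L^1_x}\big)\,ds.
\]
For $\tau\ge\tau_0>0$, the change of variables $y=x-K\tau v$ and periodicity give
\[
\int_{|v|\le R}\Theta(s,x-K\tau v)\,dv\le(2R+\tau_0^{-1})^3\|\Theta(s)\|_{L^1_x}.
\]
We use this when $t-s\ge\tau_0$, and we use $\Theta\le CD$ when $t-s<\tau_0$. For $|v|>R$ we use \eqref{rough}. The result is
\begin{multline*}
[h(t)-p(t)]_b+\int_0^{T'}[\bar\Sigma(s)]_b\,ds\\
\le CD\int_{|v|>R}w_{-b/2}\,dv+Ce^{bR}\Big(R^3\tau_0D+(2R+\tau_0^{-1})^3\|\Theta\|_{L^1_{t,x}}\Big).
\end{multline*}
Given $\eps'>0$, choose first $R$ large and then $\tau_0$ small. Then estimate $\Theta$ by Lemma \ref{lem:compact} with a sufficiently small parameter. We obtain cubes $A_j$ and a constant $C'$, depending only on $b,M,T,\eps'$, such that
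\begin{equation}\label{mix}
[h(t)-p(t)]_b+\int_0^{T'}[\bar\Sigma(s)]_b\,ds\le\eps'D+C'\|\cA(h)\|_{L^1_{t,x}}.
\end{equation}

There are two bounds for the last term. Lemma \ref{lem:avg}, with $S=\Sigma-\bar\Sigma-hL\bar f$, and \eqref{rough} give
\[
\|\cA(h)\|_{L^1_{t,x}}\le C''K^{-1/2}D,
\]
where $C''$ has the same dependence as $C'$. For the second bound, apply \eqref{gain1} at each $x$ to get $\iint|\Sigma|w_b\le C\iint|h|w_b$. By \eqref{split}, Gr\"onwall's inequality and H\"older's inequality,
\[
\|\cA(h)\|_{L^1_{t,x}}\le C\iint|h(0)|w_b\,dx\,dv\le C\|h(0)\|_{L^1_{x,v}}^{1/3}.
\]
Inserting these in \eqref{mix} proves both assertions about $h-p$, and the same bounds for $\int_0^{T'}[\bar\Sigma]_b\,ds$.

Finally, $d=\bar f-\phi$ satisfies $d(0)=0$ and
\[
\partial_td+d\,L\bar f=Q^+(d,\bar f)+Q^+(\phi,d)-\phi Ld+\bar\Sigma.
\]
By \eqref{gain1}, \eqref{bilinear} and Gr\"onwall's inequality, $[d(t)]_b\le C\int_0^{T'}[\bar\Sigma]_b\,ds$.
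\end{proof}

The next lemma is the main step. It says that the normalized solution forgets the size of its datum.

\begin{lemma}\label{lem:return}
There are absolute constants $a_*,M_*>0$ with the following property. For all $a,M$ there are positive $T,M_1,\delta$ and $K_2\ge1$, depending only on $a$ and $M$, such that the following holds. Let $f_0\in\cC(a,M)$. Assume either that $K\ge K_2$, or that $K\ge1$ and $\|f_0-\bar f_0\|_{L^1}\le\delta$. Then the solution exists on $[0,T]$, and
\[
\sup_{t\le T}\big(\|f(t)\|_{a/2}+\lambda_{f(t)}\big)\le M_1,\qquad\cN f(T)\in\cC(a_*,M_*).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the homogeneous solution with datum $\bar f_0\in\cC(a,M)$, and write $\lambda(t)=\lambda_{\phi(t)}$. Let $\Gamma_1,T_0,b_0$ be given by Lemmas \ref{lem:kurtosis} and \ref{lem:expmom}. Since $L\bar f\ge|v|$, as long as $f$ exists we have
\begin{equation}\label{pbound}
|p(t,x,v)|\le Me^{-(a+t)|v|}.
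\end{equation}

\emph{Step 1: choice of the times and of the weight.} We have
\[
Lw_{-(a+t)}\le C(a+t)^{-3}\big(|v|+(a+t)^{-1}\big).
\]
By \eqref{Gamma} and $\lambda\le1+\Gamma_1t$, there is $T_1\ge T_0$, depending only on $a$ and $M$, such that
\begin{equation}\label{T1}
M\,Lw_{-(a+t)}\le\tfrac14L\phi,\qquad M\int w_{-(a+t)/2}\,dv\le1\qquad(t\ge T_1).
\end{equation}
Define
\[
b(t)=\min\big\{b_0+\tfrac14(t-T_1)_+,\ \theta\lambda(t)\big\},\qquad\nu(t)=\frac1{4\Gamma_*\lambda(t)}.
\]
Then $b=b_0$ on $[0,T_1]$. Since $\theta\lambda'\le\frac18$ for $t\ge T_1$, we have $0\le b'\le\frac14$. Also $2b(t)\le(a+t)/2$, and $[\phi(t)]_{b(t)}\le B$ by Lemma \ref{lem:expmom}. Put
\[
B_1=B+M\int w_{-a/2}\,dv+1,\qquad U_1=(M^{1/3}+CB_1^{4/3}T_1)^3,
\]
with $C$ from Lemma \ref{lem:pointwise}. Using the two bounds on $\lambda'$, we fix $T>T_1$, depending only on $a$ and $M$, such that
\begin{equation}\label{T}
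b(T)=\theta\lambda(T),\qquad U_1e^{-\frac12\int_{T_1}^T\nu}\le1.
\end{equation}
Below, $\eps\in(0,1)$ is a small number that depends only on $a$ and $M$.

\emph{Step 2: existence on $[0,T]$.} Suppose that a solution with datum in $\cC(a,M)$ satisfies $[f(t)]_{b_0}\le B_1$ on $[0,T']$, where $T'\le T$. Lemma \ref{lem:pointwise}(i) bounds $\|f(t)\|_{\infty,b_0}$, and hence $\|f(t)\|_{1,b_0/2}$. Lemma \ref{lem:tails}, with the constant weight $a/2$, then gives
\begin{equation}\label{M2}
\|f(t)\|_{a/2}\le M_2\quad\text{on }[0,T'],
\end{equation}
where $M_2$ depends only on $a$ and $M$. This applies in particular to $\phi$ on $[0,T]$.

Conversely, suppose that $\|f(t)\|_{a/2}\le2M_2$ on $[0,T']$. Apply Lemma \ref{lem:mixing} with $b=a/4$. For suitable $K_2$ and $\delta$, either hypothesis of the present lemma gives
\begin{equation}\label{decomp}
f=\phi+p+g,\qquad[g(t)]_{a/4}\le\eps,
\end{equation}
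where $g=(h-p)+(\bar f-\phi)$. By \eqref{pbound}, $[f(t)]_{b_0}\le B_1$. Hence \eqref{M2} holds.

By Lemma \ref{lem:local}, a solution satisfying \eqref{M2} extends by a fixed time step with the bound $2M_2$, and we have just improved that bound to $M_2$. After finitely many steps, $f$ exists on $[0,T]$. It satisfies \eqref{M2}, \eqref{decomp} and $[f(t)]_{b_0}\le B_1$ there.

\emph{Step 3: an absolute bound for the local moments.} By \eqref{Gamma}, $L\phi\ge c(a,M)(1+|v|)$ on $[0,T]$. By \eqref{decomp}, $|Lg|\le C(a)\eps(1+|v|)$. So for small $\eps$, \eqref{pbound} and \eqref{T1} give
\begin{equation}\label{Lf}
Lf\ge\tfrac12L\phi\qquad\text{on }[T_1,T].
\end{equation}
Thus $Lf\ge2b'(t)|v|$ on all of $[0,T]$, and the same is true for $\phi$. Lemma \ref{lem:tails} bounds $\|f(t)\|_{2b(t)}$ and $\|\phi(t)\|_{2b(t)}$ by a constant $C(a,M)$. With \eqref{pbound}, this gives $[g(t)]_{2b(t)}\le C(a,M)$. By \eqref{interp} and \eqref{decomp}, $[g(t)]_{b(t)}\le1$ if $\eps$ is small. Using \eqref{pbound} and \eqref{T1} for $p$, we conclude that
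\[
[f(t)]_{b(t)}\le B+2\qquad\text{on }[T_1,T].
\]

\emph{Step 4: an absolute pointwise bound.} By Lemma \ref{lem:pointwise}(i), $\|f(T_1)\|_{\infty,b_0}\le U_1$. By \eqref{Lf} and \eqref{Gamma}, $Lf\ge b'|v|+\nu$ on $[T_1,T]$. Lemma \ref{lem:pointwise}(ii) on this interval and \eqref{T} give
\[
\|f(T)\|_{\infty,\theta\lambda(T)}\le1+C(B+2)^4\big(4\Gamma_*\lambda(T)\big)^3\le M'\lambda(T)^3,
\]
where $M'$ is absolute. Since $\bar p=0$, \eqref{decomp} shows that the energies of $f(T)$ and $\phi(T)$ differ by at most $C(a)\eps$. Hence, for small $\eps$,
\[
\tfrac12\lambda(T)\le\lambda_{f(T)}\le2\lambda(T)\le2(1+\Gamma_1T).
\]
The lemma follows with $a_*=\theta/2$ and $M_*=8M'$, because $\lambda_{f(t)}$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
Let $K_*\ge K_2(a_*,M_*)$ be absolute. It will be enlarged once, in Section \ref{sec4}. Put $K_0=\max\{K_*,K_2(a,M)\}$, and take $\delta$ from Lemma \ref{lem:return}. Under (A) or (B), the solution exists up to $t_1=T(a,M)$, and $\cN f(t_1)\in\cC(a_*,M_*)$. From now on, write $\lambda(t)=\lambda_{f(t)}$.

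Suppose that $\cN f(t_n)\in\cC(a_*,M_*)$. Since $K\ge K_*$, Lemma \ref{lem:return} applies to the solution rescaled at $t_n$. Thus $f$ exists up to
\[
t_{n+1}=t_n+T(a_*,M_*)\lambda(t_n),
\]
and $\cN f(t_{n+1})\in\cC(a_*,M_*)$. Since $\lambda\ge1$, we have $t_n\to\infty$, so $f$ is global. It is unique by Lemma \ref{lem:local}. The bounds of Lemma \ref{lem:return} at intermediate times give absolute constants $a_\sharp,M_\sharp$ such that
\begin{equation}\label{sharp}
\cN f(t)\in\cC(a_\sharp,M_\sharp)\qquad(t\ge t_1).
\end{equation}
For $t\le t_1$ the same holds with constants depending on $a$ and $M$.

Let $g=\cN f(t)\in\cC(a',M')$. By \eqref{energy} and scaling,
\[
\lambda'(t)=\frac{1-\alpha^2}{16}J,\qquad J=\iiint g(x,v)g(x,v_*)|u|^3\,dv\,dv_*\,dx.
\]
Clearly $J\le C(a',M')$. For a lower bound, let $\varrho(x)=\int g\,dv$, and define $s(x)$ by $\frac{4\pi}3M's^3=\varrho/2$. Every ball of radius $s(x)$ carries at most half of the mass of $g(x,\cdot)$. Therefore
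\[
J\ge\frac12\int\varrho^2s^3\,dx=\frac3{16\pi M'}\int\varrho^3\,dx\ge\frac3{16\pi M'}.
\]
Integrating in time gives $c\Lambda\le\lambda\le C\Lambda$. This is Haff's law, and with \eqref{sharp} and its analogue for $t\le t_1$ it gives \eqref{main}. Finally, at least $3/4$ of the mass lies in $\{|v|\le2/\lambda\}$, so $\|f(t)\|_{L^\infty}\ge c\lambda^3$.
\end{proof}

\section{Spatial homogenization for the inelastic Boltzmann equation}\label{sec4}

The first bound of Lemma \ref{lem:mixing} is linear in the size of $h$. Together with \eqref{sharp}, it yields a contraction. The computation of $\lambda'$ above and Lemma \ref{lem:L} provide an absolute $\Gamma\ge1$ such that
\begin{equation}\label{Gamma2}
0\le\lambda'\le\Gamma,\qquad L\bar f\ge\max\{|v|,(\Gamma\lambda)^{-1}\}
\end{equation}
at all times at which $\cN f(t)\in\cC(a_\sharp,M_\sharp)$. We put $\eta=\min\{a_\sharp/4,(4\Gamma)^{-1}\}$.

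\begin{lemma}\label{lem:contraction}
There are absolute constants $K_3,T,C$ with the following property. Let $K\ge K_3$, and let $f$ be a global solution with $\lambda(0)=1$ and $\cN f(t)\in\cC(a_\sharp,M_\sharp)$ for all $t\ge0$. Put $D_0=\|h(0)\|_{\infty,\eta}$. Then
\[
\sup_{t\le T}\|h(t)\|_{\infty,\eta/2}\le CD_0,\qquad
\lambda(T)^{-3}\|h(T)\|_{\infty,\eta\lambda(T)}\le\tfrac12D_0.
\]
\end{lemma}

\begin{proof}
Let $T\ge1$ be fixed later. We write $C$ for absolute constants and $C_T$ for constants depending only on $T$. Both $f$ and $|h|$ are at most $M_\sharp\lambda^3w_{-4\eta\lambda}$.

Let $b(t)=\min\{\eta/2+t,\,2\eta\lambda(t)\}$. Then $0\le b'\le1$, and $b=2\eta\lambda$ for $t\ge1$. By \eqref{bilinear}, $\|\Sigma\|_{b(t)}\le C_T\|h\|_{b(t)}$ on $[0,T]$. Since $L\bar f\ge|v|$, Lemma \ref{lem:gronwall}(i) applied to \eqref{split} and Gr\"onwall's inequality give
\begin{equation}\label{hrough}
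\|h(t)\|_{b(t)}\le C_TD_0\qquad(t\le T).
\end{equation}
This proves the first assertion. Given $\eps>0$, Lemma \ref{lem:mixing} with the parameter $\eta/4$ now gives $[h(t)-p(t)]_0\le\eps D_0$ on $[0,T]$, provided that $K$ is large in terms of $T$ and $\eps$.

By \eqref{p}, $|p(t)|\le D_0w_{-\eta-t}$. For $t\ge1$ we have $2\eta\lambda\le\eta+\frac34t$, so $[p(t)]_{2\eta\lambda}\le Ct^{-3}D_0$. Applying \eqref{interp} to $h-p$ and using \eqref{hrough}, we obtain
\begin{equation}\label{X}
X(t):=[h(t)]_{\eta\lambda(t)}\le\big(Ct^{-3}+C_T\sqrt\eps\big)D_0\qquad(1\le t\le T).
\end{equation}

Let $U(t)=\|h(t)\|_{\infty,\eta\lambda(t)}$ and $\nu=(2\Gamma\lambda)^{-1}$. By \eqref{Gamma2}, $L\bar f\ge\eta\lambda'|v|+\nu$. We have
\[
[f]_{\eta\lambda}\le C,\qquad\|f\|_{\infty,\eta\lambda}\le C\lambda^3,\qquad|Lh|\le\big(|v|+(\eta\lambda)^{-1}\big)X.
\]
So \eqref{gaininf} and Young's inequality give
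\[
\|\Sigma-\bar\Sigma\|_{\infty,\eta\lambda}\le C\lambda X^{2/3}U^{1/3}+C\lambda^2X\le\frac\nu2U+C\nu\lambda^3X.
\]
By \eqref{hrough} on $[0,1]$, $U(1)\le CD_0$. Apply Lemma \ref{lem:gronwall} on $[1,T]$, and recall that $\lambda\ge1$ is nondecreasing. For any $S\in[1,T]$, \eqref{X} yields
\begin{align*}
\lambda(T)^{-3}U(T)&\le CD_0e^{-\frac12\int_1^T\nu}+C\int_1^Te^{-\frac12\int_s^T\nu}\,\nu(s)X(s)\,ds\\
&\le\Big(Ce^{-\frac12\int_S^T\nu}+CS^{-3}+C_T\sqrt\eps\Big)D_0.
\end{align*}
Since $\nu\ge(2\Gamma(1+\Gamma t))^{-1}$, its integral diverges. Choose $S$, then $T$, then $\eps$ so that each of the three terms in the bracket is at most $\frac16$. This determines $K_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Enlarge $K_*$ so that $K_*\ge K_3$. With $T$ from Lemma \ref{lem:contraction}, let $s_0=t_1$ and $s_{n+1}=s_n+T\lambda(s_n)$. By \eqref{sharp}, the lemma applies to the solution rescaled at each $s_n$. Hence
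\[
\lambda(s_n)^{-3}\|h(s_n)\|_{\infty,\eta\lambda(s_n)}\le2^{-n}M_\sharp.
\]
On $[s_n,s_{n+1}]$ we have $\lambda(t)\le(1+\Gamma T)\lambda(s_n)$. The first assertion of the lemma thus gives
\[
|h(t,x,v)|\le C2^{-n}\lambda(t)^3e^{-c\lambda(t)|v|}\qquad(s_n\le t\le s_{n+1}).
\]
For such $t$, the bound $\lambda\le C\Lambda$ implies
\[
t_1+(n+1)T\ge\int_0^t\frac{ds}{\lambda(s)}\ge\frac{\log\Lambda(t)}{C(1-\alpha^2)}.
\]
So $2^{-n}\le C\Lambda^{-c/(1-\alpha^2)}$, which proves the theorem for $t\ge t_1$. For $t\le t_1$ it follows from \eqref{main}, because $\Lambda^{-c/(1-\alpha^2)}\ge e^{-ct_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Fix $\alpha$ and $\eps>0$. Choose $S$ such that $\|\cN\phi(S)-G\|_{L^1}\le\eps$ for all homogeneous solutions with data in $\cC(a_\sharp,M_\sharp)$. For $t_0\ge t_1$, let $g$ be the solution $f$ rescaled at $t_0$, and let $\phi$ be the homogeneous solution with $\phi(0)=\bar g(0)$. By \eqref{sharp}, $\phi(0)\in\cC(a_\sharp,M_\sharp)$.

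For small $b>0$, both $g$ and $\phi$ are bounded in $\|\cdot\|_{\infty,2b}$ on $[0,S]$, uniformly in $t_0$. For $g$ this follows from \eqref{sharp} and \eqref{Gamma2}, and for $\phi$ from Lemmas \ref{lem:expmom} and \ref{lem:pointwise}. By \eqref{stability} and Theorem \ref{thm2},
\[
\|g(S)-\phi(S)\|_b\le C(S)\|g(0)-\bar g(0)\|_b\to0\qquad(t_0\to\infty).
\]
In particular, $\lambda_{g(S)}/\lambda_{\phi(S)}\to1$. Mass-preserving dilations in $v$ are isometries for $\|\cdot\|_{1,0}$, and they act continuously on $G\in L^1$. Therefore
\[
\limsup_{t_0\to\infty}\|\cN g(S)-G\|_{1,0}\le\eps.
\]
Now $\cN g(S)=\cN f(t_0+S\lambda(t_0))$, and these times cover a half-line. This proves the first assertion.

For the second, we use \cite[Theorem 1.1(i),(iv)]{MM3}, which states the following for homogeneous hard spheres. Given $M_0$, there is $\alpha_0<1$ such that, for $\alpha_0<\alpha<1$, the self-similar profile with unit mass and zero momentum is unique up to dilation. Moreover, in self-similar variables, all solutions with unit mass, zero momentum, unit initial energy and initial third moment at most $M_0$ converge to it in $L^1((1+|v|^2)dv)$, at a common rate.

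Take $M_0=M_\sharp\int|v|^3w_{-a_\sharp}\,dv$, which is absolute. The energies in self-similar variables then converge uniformly as well. Hence $\cN\phi(t)$ converges in $L^1$ to the normalized profile, uniformly over homogeneous data in $\cC(a_\sharp,M_\sharp)$.
\end{proof}

\end{document}
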